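\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{rema}{{\rm\bf Remark}}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\HH}{HH}
\renewcommand{\Im}{{\rm Im\,}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}
\title{The BV-identity for Frobenius algebras via dual numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a Frobenius algebra with Nakayama automorphism $\nu$. By a theorem of Volkov, the cohomology $\HH^*(R)^{\nu\uparrow}$ of the $\nu$-invariant Hochschild cochains is a BV-algebra. We give a short proof of this theorem over an arbitrary field. It shows that the BV-identity for $R$ follows from Gerstenhaber's Leibniz rule for the algebra $R[t]/(t^2)$.
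\end{abstract}

\section{Introduction}

Gerstenhaber \cite{Ger} showed that the Hochschild cohomology of any associative algebra has a product and a Lie bracket related by a Leibniz rule. For symmetric algebras Tradler \cite{Tr} proved that the bracket is generated by a BV-differential. Other proofs were given by Menichi \cite{Men} and by Eu and Schedler \cite{ES}. In \cite[Theorem 2]{Vol} Volkov extended this result to an arbitrary Frobenius algebra $R$ with Nakayama automorphism $\nu$, replacing $\HH^*(R)$ by the cohomology $\HH^*(R)^{\nu\uparrow}$ of the $\nu$-invariant cochains. The case of semisimple $\nu$ was settled independently by Lambre, Zhou and Zimmermann \cite{LZZ}; see also \cite{Kow}.

The hard part of these results is the identity expressing the bracket through the BV-differential. Tradler, following Chas and Sullivan \cite{CS}, proves it by writing down a new homotopy, a double sum of cyclic rotations of compositions, and computing its coboundary. Menichi does this for cyclic operads, where the computation splits into six identities between multiple sums. Volkov refers to Tradler's computation. The proofs in \cite{ES} and \cite{LZZ} rest instead on the calculus structure on Hochschild homology and cohomology. In each case this work comes on top of Gerstenhaber's theorem.

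In this paper we show that Gerstenhaber's own homotopies are enough. We pass to the algebra $S=R[t]/(t^2)$ and its derivation $E=t\,\partial/\partial t$. A single substitution (Lemma \ref{key}) recovers the BV-differential of $R$ from composition with $E$. The BV-identity for cocycles $f$ and $g$ is then obtained by adding the Leibniz rules for the triples $(f,E,g)$ and $(g,f,E)$.

Section 2 recalls the Gerstenhaber structure, and section 3 recalls the operator $\Delta$. Both contain only known facts, which are needed even to state the theorem. We prove the two lemmas of these sections to keep the argument self-contained. The new proof is in section 4.

\section{Definitions and basic identities}

Let $k$ be a field and $R$ a unital $k$-algebra. Put $C^n(R)={\rm Hom}_k(R^{\otimes n},R)$ for $n\ge0$ and $C^n(R)=0$ for $n<0$. We write tensors as tuples, denote by $|x|$ the degree of a cochain $x$, and put $\iota={\rm Id}_R\in C^1(R)$. For $f\in C^n(R)$ and cochains $x_1,\dots,x_n$ we denote by $f(x_1,\dots,x_n)$ the map $x_1\otimes\dots\otimes x_n$ followed by $f$, with no signs. The symbol $\iota_\alpha$ stands for a string of $\alpha$ copies of $\iota$. For $f\in C^n(R)$ and $g\in C^m(R)$ set
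$$
\begin{aligned}
&(f\smile g)(a_1,\dots,a_{n+m})=f(a_1,\dots,a_n)\,g(a_{n+1},\dots,a_{n+m}),\\
&f\circ_j g=f(\iota_{j-1},g,\iota_{n-j}),\qquad
f\circ g=\sum_{j=1}^n(-1)^{(m-1)(j-1)}f\circ_jg,\\
&[f,g]=f\circ g-(-1)^{(n-1)(m-1)}g\circ f.
\end{aligned}
$$
The Hochschild differential is
$$
\delta f=\iota\smile f+df+(-1)^{n+1}f\smile\iota,\quad\mbox{where}\quad
df=\sum_{i=1}^n(-1)^if\circ_i(\iota\smile\iota).
$$

An automorphism $\nu$ of $R$ acts on cochains by
$$f^\nu(a_1,\dots,a_n)=\nu^{-1}f(\nu a_1,\dots,\nu a_n).$$
This action commutes with all the operations above. Hence the space $C^*(R)^\nu$ of invariant cochains is closed under them. Its cohomology is denoted by $\HH^*(R)^{\nu\uparrow}$. For cochains $x$ and $y$, not necessarily cocycles, we write $x\sim y$ if $x-y$ is the coboundary of an \emph{invariant} cochain.

We recall the following facts from \cite{Ger}. On cochains, $\smile$ is associative, $[\,,\,]$ is a graded Lie bracket of degree $-1$, and $\delta$ is a graded derivation of both. For cocycles $f$ and $g$ of degrees $n$ and $m$ one has
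$$
(-1)^m\delta(f\circ g)=g\smile f-(-1)^{nm}f\smile g
$$
(\cite[Theorem 3]{Ger}). So both operations descend to $\HH^*(R)^{\nu\uparrow}$, and the product is graded commutative there.

The Leibniz rule, which makes $\HH^*(R)^{\nu\uparrow}$ a Gerstenhaber algebra, consists of two halves. The first is immediate from the definitions:
\begin{equation}\label{strict}
(u\smile v)\circ f=(u\circ f)\smile v+(-1)^{|u|(|f|-1)}u\smile(v\circ f).
\end{equation}
The second is \cite[Theorem 5]{Ger}. We prove it with Gerstenhaber's homotopy, written in the brace notation of \cite{GV}.

\begin{lemma}\label{leib}
If $f,u,v\in C^*(R)^\nu$ are cocycles of degrees $n,p,q$, then
$$
f\circ(u\smile v)\sim(-1)^{q(n-1)}(f\circ u)\smile v+u\smile(f\circ v).
$$
\end{lemma}

\begin{proof}
For $n=0$ all terms vanish, so let $n\ge1$. For a cochain $F$ put
$$
F\{u,v\}=\sum_{\alpha+\beta+\gamma=|F|-2}(-1)^{(p+q)\alpha+(q-1)\beta}F(\iota_\alpha,u,\iota_\beta,v,\iota_\gamma).
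$$
The cochain $H=f\{u,v\}$ is invariant and has degree $n+p+q-2$. We claim that
$$
\begin{aligned}
(\iota\smile f)\{u,v\}&=u\smile(f\circ v)+(-1)^{p+q}\iota\smile H,\\
(-1)^{n+1}(f\smile\iota)\{u,v\}&=(-1)^{q(n-1)}(f\circ u)\smile v+(-1)^{n+1}H\smile\iota,\\
(df)\{u,v\}&=-f\circ(u\smile v)+(-1)^{p+q}dH.
\end{aligned}
$$
This suffices, because the left sides add up to $(\delta f)\{u,v\}=0$ and the terms with $H$ add up to $(-1)^{p+q}\delta H$.

The first two equalities are obtained by separating the terms with $\alpha=0$ and with $\gamma=0$ respectively. In the third, the terms in which $u$ is multiplied by $v$ give $-f\circ(u\smile v)$. In every other term the product involves an $\iota$ from exactly one of the three strings. These are precisely the terms of $dH$, since
$$
d\big(f(x_1,\dots,x_n)\big)=\sum_{i=1}^n(-1)^{|x_1|+\dots+|x_{i-1}|}f(x_1,\dots,dx_i,\dots,x_n),
$$
$d\iota=-\iota\smile\iota$, and $dx=-\iota\smile x+(-1)^{|x|}x\smile\iota$ for $x=u,v$. To compare signs, suppose that the product is the $i$-th entry of $f$, and delete one factor $\iota$ from it to get a term of $H$. Relative to the sign of that term, the signs are
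$$
\begin{array}{l|ccc}
&\mbox{first string}&\mbox{second string}&\mbox{third string}\\ \hline
\mbox{in }dH&(-1)^i&(-1)^{i+p-1}&(-1)^{i+p+q}\\
\mbox{in }(df)\{u,v\}&(-1)^{i+p+q}&(-1)^{i+q-1}&(-1)^i
\end{array}
$$
The two rows differ by the factor $(-1)^{p+q}$.
\end{proof}

We use the sign convention of \cite{Tr,Vol}. A \emph{BV-differential} on a Gerstenhaber algebra is an operator $\Delta$ of degree $-1$ with $\Delta^2=0$ such that
\begin{equation}\label{BV}
[f,g]=-(-1)^{(n-1)m}\big(\Delta(f\smile g)-\Delta f\smile g-(-1)^nf\smile\Delta g\big)
\end{equation}
for all $f$ and $g$ of degrees $n$ and $m$. A Gerstenhaber algebra with such an operator is a \emph{BV-algebra}.

\section{The operator $\Delta$}

From now on $R$ is a Frobenius algebra. Thus $R$ is finite-dimensional and has a linear form $\epsilon$ for which $\la a,b\ra=\epsilon(ab)$ is nondegenerate. We take for $\nu$ the Nakayama automorphism, defined by $\epsilon(ab)=\epsilon(b\,\nu a)$. In particular, $\epsilon\nu=\epsilon$. Following \cite{Vol}, define $\Delta:C^n(R)\to C^{n-1}(R)$ by
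\begin{equation}\label{Delta}
\la\Delta f(a_1,\dots,a_{n-1}),a_n\ra
=\sum_{i=1}^n(-1)^{i(n-1)}\epsilon f(a_i,\dots,a_n,\nu a_1,\dots,\nu a_{i-1})
\end{equation}
for $n\ge1$, and by $\Delta=0$ for $n=0$. Observe that $\Delta\iota=1$.

The next lemma shows that $\Delta$ acts on $\HH^*(R)^{\nu\uparrow}$. Its second formula is \cite[Lemma 1]{Vol}; see also \cite{KK}. We derive it from a twisted form of the identity $Nb=b'N$ of cyclic homology \cite[2.1.1]{Lod}.

\begin{lemma}\label{chain}
For $f\in C^n(R)$ we have $\Delta(f^\nu)=(\Delta f)^\nu$ and $\delta\Delta f+\Delta\delta f=f^\nu-f$.
\end{lemma}

\begin{proof}
A cochain $g\in C^{l-1}(R)$ is determined by the linear form $\hat g(a_1,\dots,a_l)=\la g(a_1,\dots,a_{l-1}),a_l\ra$. On each $R^{\otimes l}$, $l\ge1$, put
$$
\tau(a_1,\dots,a_l)=(-1)^{l-1}(a_2,\dots,a_l,\nu a_1),\qquad N=1+\tau+\dots+\tau^{l-1}.
$$
Then $\tau^l=\nu^{\otimes l}$ and $\widehat{g^\nu}=\hat g\tau^l$. If $n=0$, the lemma follows from $\widehat{\Delta\delta f}=\epsilon\,\delta f=\hat f(\tau-1)$. Let $n\ge1$. Then $\widehat{\Delta f}=(-1)^{n-1}\epsilon fN$ and $\epsilon f^\nu=\epsilon f\tau^n$, which gives the first formula.

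Define $m_0,\dots,m_n:R^{\otimes(n+1)}\to R^{\otimes n}$ by
$$
\begin{aligned}
m_0(a_1,\dots,a_{n+1})&=(a_2,\dots,a_n,a_{n+1}\nu a_1),\\
m_j(a_1,\dots,a_{n+1})&=(-1)^j(a_1,\dots,a_ja_{j+1},\dots,a_{n+1})\quad(1\le j\le n),
\end{aligned}
$$
and put $b'=m_1+\dots+m_n$, $b=m_0+b'$. By the definitions of $\delta$ and $\nu$,
$$
\widehat{\delta g}=\hat gb\quad(g\in C^{n-1}(R)),\qquad
\epsilon\,\delta f=\epsilon fb'+(-1)^n\hat f(\tau-1).
$$
We have $m_0=m_n\tau$, and $\tau m_j=m_{j-1}\tau$ for $j\ge1$. So for $0\le i<n$ and $0\le j\le n$ the map $\tau^im_j$ equals $m_{j-i}\tau^i$ if $i<j$, and $m_{n+j-i}\tau^{i+1}$ if $i\ge j$. Each $m_r\tau^s$ with $1\le r\le n$, $0\le s\le n$ occurs exactly once in this list, so $Nb=b'N$. Therefore
$$
\begin{aligned}
\widehat{\delta\Delta f}+\widehat{\Delta\delta f}
&=(-1)^n\epsilon f(b'N-Nb)+\hat f(\tau-1)N\\
&=\hat f(\tau^{n+1}-1)=\widehat{f^\nu}-\hat f.
\end{aligned}
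$$
\end{proof}

\section{The proof of Volkov's Theorem}

Let $S=R[t]/(t^2)$, where $t$ is central. This is a Frobenius algebra with the form $\epsilon_S(a+tb)=\epsilon(b)$. Its Nakayama automorphism is $a+tb\mapsto\nu a+t\,\nu b$, which we again denote by $\nu$. Let $\Delta_S$ be the operator \eqref{Delta} for $S$. We regard cochains of $R$ as cochains of $S$ by extending them multilinearly over $k[t]/(t^2)$. This extension respects $\delta$, $\smile$, $\circ$ and the action of $\nu$. The map
$$
E:S\to S,\qquad E(a+tb)=tb,
$$
is a derivation commuting with $\nu$, so it is an invariant $1$-cocycle of $S$.

For $F\in C^l(S)$ let $P(F)\in C^{l-1}(R)$ be obtained from $\Delta_SF$ by restricting the arguments to $R$ and reducing the values modulo $t$. Restriction followed by reduction commutes with $\delta$ and with the action of $\nu$. Hence, by Lemma \ref{chain} for $S$,
\begin{equation}\label{resp}
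F\sim F'\quad\mbox{implies}\quad P(F)\sim P(F').
\end{equation}
Pairing $\Delta_SF(a_1,\dots,a_{l-1})$ with $ta_l$, where $a_1,\dots,a_l\in R$, we get
\begin{equation}\label{P}
\begin{aligned}
&\la P(F)(a_1,\dots,a_{l-1}),a_l\ra\\
&\quad=\sum_{i=1}^l(-1)^{i(l-1)}\epsilon_SF(a_i,\dots,a_{l-1},ta_l,\nu a_1,\dots,\nu a_{i-1}).
\end{aligned}
\end{equation}
So $t$ marks the argument $a_l$, and $E$ kills every other argument.

\begin{lemma}\label{key}
If $f,u,v\in C^*(R)^\nu$ are cochains of degrees $n,p,q$, then
$$
P\big(f\circ(u\smile E\smile v)\big)=(-1)^{p(n+q)}\,v\smile\Delta f\smile u.
$$
In particular,
$$
P(f\circ E)=\Delta f,\qquad P(E\smile v)=v,\qquad P(u\smile E)=(-1)^pu.
$$
\end{lemma}

\begin{proof}
For $n=0$ both sides vanish. Let $n\ge1$ and $l=n+p+q$. Given $a_1,\dots,a_l\in R$, put
$$
\begin{aligned}
&V=v(a_1,\dots,a_q),&&U=u(a_{q+n},\dots,a_{l-1}),\\
&c_r=a_{q+r}\quad(1\le r<n),\qquad&&c_n=Ua_l\,\nu V.
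\end{aligned}
$$
Substitute $F=\sum_{j=1}^n(-1)^{(p+q)(j-1)}f\circ_j(u\smile E\smile v)$ into \eqref{P}. The term with indices $i,j$ vanishes unless $E$ is applied to $ta_l$, that is, unless $j+p=l-i+1$. This means that $i=q+r$ and $j=n+1-r$ for some $1\le r\le n$. Since $v(\nu a_1,\dots,\nu a_q)=\nu V$, the term is then
$$
(-1)^s\,\epsilon f(c_r,\dots,c_n,\nu c_1,\dots,\nu c_{r-1}),
$$
where
$$
s=(q+r)(l-1)+(p+q)(n-r)\equiv r(n-1)+p(n+q)\pmod 2.
$$
By \eqref{Delta}, the sum over $r$ is $(-1)^{p(n+q)}$ times
$$
\la\Delta f(c_1,\dots,c_{n-1}),Ua_l\,\nu V\ra=\la V\,\Delta f(c_1,\dots,c_{n-1})\,U,a_l\ra,
$$
as required. For the special cases take $u=v=1$, or take $f=\iota$ and one of $u,v$ equal to $1$.
\end{proof}

We can now prove the main theorem of \cite{Vol}.

\begin{theorem}\label{main}
For every Frobenius algebra $R$ with Nakayama automorphism $\nu$, the operator \eqref{Delta} induces a BV-differential on the Gerstenhaber algebra $(\HH^*(R)^{\nu\uparrow},\smile,[\,,\,])$.
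\end{theorem}

\begin{proof}
Let $f,g\in C^*(R)^\nu$ be cocycles of degrees $n,m$. Lemma \ref{leib} for the algebra $S$ and the triples $(f,E,g)$ and $(g,f,E)$ gives
$$
\begin{aligned}
(f\circ E)\smile g&\sim(-1)^{(n-1)m}\big(f\circ(E\smile g)-E\smile(f\circ g)\big),\\
f\smile(g\circ E)&\sim g\circ(f\smile E)+(-1)^m(g\circ f)\smile E.
\end{aligned}
$$
By \eqref{strict}, the left sides add up to $(f\smile g)\circ E$. Apply $P$ to the sum. Using \eqref{resp} and Lemma \ref{key}, and then graded commutativity, we obtain
$$
\begin{aligned}
\Delta(f\smile g)&\sim(-1)^{(n-1)m}(g\smile\Delta f-f\circ g)\\
&\qquad+(-1)^{nm}\Delta g\smile f+(-1)^{n-1}g\circ f\\
&\sim\Delta f\smile g+(-1)^nf\smile\Delta g-(-1)^{(n-1)m}[f,g].
\end{aligned}
$$
This is \eqref{BV}.

The equality $\Delta^2=0$ follows by normalization, as in \cite{Tr,Vol}. The normalization theorem states that every cohomology class of a cosimplicial vector space has a representative killed by all codegeneracies (\cite[8.3.7 and 8.3.8]{Wei}, applied to the opposite category). The space $C^*(R)^\nu$ is a cosimplicial subspace of $C^*(R)$, with codegeneracies $f\mapsto f\circ_j1$. So every class in $\HH^*(R)^{\nu\uparrow}$ has a representative $f$ that vanishes whenever one of its arguments is $1$. Putting $a_n=1$ in \eqref{Delta} gives $\epsilon\,\Delta f=0$. Then \eqref{Delta}, applied to $\Delta f$, gives $\Delta\Delta f=0$.
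\end{proof}

For $\nu={\rm Id}_R$ this is Tradler's theorem. We also recover the consequence for $\HH^*(R)$ drawn in \cite{Vol}, in the more general form proved in \cite{LZZ}.

\begin{coro}
Suppose that $\nu$ is diagonalizable over an algebraic closure of $k$. This holds, for example, if $\nu$ has finite order not divisible by ${\rm char}\,k$. Then the map $\HH^*(R)^{\nu\uparrow}\to\HH^*(R)$ induced by inclusion is an isomorphism of Gerstenhaber algebras, and so $\HH^*(R)$ is a BV-algebra.
\end{coro}

\begin{proof}
The operator $T:f\mapsto f^\nu$ on each $C^n(R)$ is also diagonalizable over the algebraic closure. Hence $C^*(R)=\Ker(T-1)\oplus\Im(T-1)$, and both summands are stable under $\delta$ and $\Delta$. On the second summand $T-1$ is invertible, and it is null-homotopic by Lemma \ref{chain}. So this summand is acyclic.
\end{proof}

\begin{rema}
The proof also explains where Tradler's homotopy comes from. Let $\Delta_i$ be the operator defined by the $i$-th summand of \eqref{Delta}, taken without its sign. For the triple $(g,f,E)$ the homotopy of Lemma \ref{leib} is $g\{f,E\}$, and \eqref{P} gives
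$$
P(g\{f,E\})=\sum_{i,j\ge1,\ i+j\le m}\pm\,\Delta_i(g\circ_jf).
$$
Up to signs and the exchange of $f$ and $g$, this is the double sum whose coboundary is computed directly in \cite[Section 2]{Tr}.
\end{rema}

\begin{thebibliography}{99}

\bibitem{CS} M. Chas, D. Sullivan, \emph{String topology}, arXiv:math/9911159.

\bibitem{ES} C.-H. Eu, T. Schedler, \emph{Calabi--Yau Frobenius algebras}, J. Algebra 321 (2009), 774--815.

\bibitem{Ger} M. Gerstenhaber, \emph{The cohomology structure of an associative ring}, Ann. of Math. 78 (1963), 267--288.

\bibitem{GV} M. Gerstenhaber, A. A. Voronov, \emph{Homotopy G-algebras and moduli space operad}, Int. Math. Res. Notices (1995), no. 3, 141--153.

\bibitem{Kow} N. Kowalzig, \emph{When Ext is a Batalin--Vilkovisky algebra}, arXiv:1610.01229.

\bibitem{KK} N. Kowalzig, U. Kr\"ahmer, \emph{Batalin--Vilkovisky structures on Ext and Tor}, J. Reine Angew. Math. 697 (2014), 159--219.

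\bibitem{LZZ} T. Lambre, G. Zhou, A. Zimmermann, \emph{The Hochschild cohomology ring of a Frobenius algebra with semisimple Nakayama automorphism is a Batalin--Vilkovisky algebra}, J. Algebra 446 (2016), 103--131; arXiv:1405.5325.

\bibitem{Lod} J.-L. Loday, \emph{Cyclic homology}, 2nd ed., Springer, 1998.

\bibitem{Men} L. Menichi, \emph{Batalin--Vilkovisky algebras and cyclic cohomology of Hopf algebras}, $K$-Theory 32 (2004), 231--251; arXiv:math/0311276.

\bibitem{Tr} T. Tradler, \emph{The Batalin--Vilkovisky algebra on Hochschild cohomology induced by infinity inner products}, Ann. Inst. Fourier 58 (2008), 2351--2379; arXiv:math/0210150.

\bibitem{Vol} Y. V. Volkov, \emph{BV-differential on Hochschild cohomology of Frobenius algebras}, J. Pure Appl. Algebra 220 (2016), 3384--3402; arXiv:1405.5155.

\bibitem{Wei} C. A. Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

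\end{thebibliography}

\end{document}
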